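# When optimal transport forces anomalous thermal relaxations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We relate optimal transport to the Strong Mpemba effect for Markov jump processes with detailed balance and any number of states. Walker, Bera, and Vucelja observed numerically, for three and four states, that the two can occur for the same dynamics. We prove that on a fully connected network the first implies the second: a relaxation whose flow cost equals the Wasserstein distance contains only the fastest mode. Away from the optimum, the excess cost bounds every slower amplitude, uniformly over all rates. For an arbitrary network, we give a necessary and sufficient condition for the two properties to be attainable together. For one-parameter families with a large spectral gap, we find a sharp threshold. On one side, the cheapest dynamics is exponentially close to the Strong Mpemba point. On the other, the two stay apart however large the gap.

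*Keywords:* Thermal relaxation, Strong Mpemba effect, Optimal transport, Flow cost, Markov jump processes

A quenched system has to move probability between its states. We show that doing so economically can force it to avoid its slow relaxation modes.

Optimal transport asks for the cheapest way to turn one distribution into another [1]. On a network, the cost is the total net flow through the edges, and its minimum is the $L_1$-Wasserstein distance. This distance sets thermodynamic speed limits, which suitably driven protocols attain [2–4]. A free relaxation is much more constrained, because its energies and rates are constant in time.

In the Mpemba effect, a system that starts farther from the bath temperature overtakes one that starts closer. Lu and Raz gave its Markovian formulation [5]. The strong variant, in which the slowest mode is absent, was introduced in [6] and observed in [7]; see [8] for a review. The dependence on the rates was studied in [9]. Recent work gives necessary conditions for the effect [10], a full criterion for three levels with a recipe for finding rates in larger systems [11], and speedups from time-dependent barriers [12]. These results do not concern the transport cost.

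Walker, Bera, and Vucelja [13] connected the two subjects. They varied one barrier in fully connected three- and four-state systems. For a large spectral gap, they found numerically that the flow cost is smallest at the Strong Mpemba point. They left open what happens in larger networks and which variations of the dynamics produce the coincidence. To our knowledge, neither question has been answered. We obtain three results.

- On a fully connected network, optimal transport forces the Strong Mpemba effect of the highest possible order, and this implication is stable (Theorem 1).
- On any network, a linear program decides whether exact optimal transport and the Strong Mpemba effect can hold together (Theorem 2).
- With one control parameter and a large gap, the coincidence is decided by comparing two costs per unit of probability (Theorem 3).

We begin with the notation, the transport metric, and the Mpemba effect. The three theorems follow, each with its proof. We then apply them to a particle hopping on a landscape and to three- and four-level systems, and close with a discussion.

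## Setup and notation

Let $\Omega$ be a set of $N\ge3$ states with distinct energies $E_x$. The allowed transitions are the edges of a connected graph $G$. The probabilities obey $\partial_tp=Rp$, where $R_{xy}$ is the rate from $y$ to $x$. The system starts in the Boltzmann distribution $\pi^T$ and relaxes to $\pi\equiv\pi^{T_b}$, with $T\ne T_b$ and $k_B=1$.

Detailed balance means that the *conductances* $c_{xy}=R_{xy}\pi_y$ are symmetric. A *dynamics* is a time-independent choice of $c_e\ge0$ on the edges of $G$. An edge is *open* if $c_e>0$, and the open edges must connect $\Omega$.

Write
$$q=p-\pi,\qquad h_x=q_x/\pi_x,\qquad q(S)=\sum_{x\in S}q_x,$$
and let $q^0,h^0$ be the initial values. In Theorems 1 and 2 we assume
$$q^0(S)\ne0\quad\text{for every nonempty proper subset }S\subset\Omega.\tag{1}$$
This excludes only finitely many $T$. Indeed, $\pi^T(S)$ is a ratio of exponential sums in $1/T$, and it is not constant because it tends to $0$ or $1$ as $T\to0$.

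The function $h^0$ is strictly monotonic in the energy. We orient each edge $e=(x\to y)$ so that $h^0_x>h^0_y$ and call this direction *downhill*. Let
$$A=\{x:h_x^0>0\},\qquad B=\{x:h_x^0<0\}.$$
An edge from $A$ to $B$ is *crossing*. We set $s_x=1$ on $A$ and $s_x=-1$ on $B$.

Let $\nabla_ef=f_x-f_y$, and let $\operatorname{div}$ denote outflow minus inflow. The currents and the Master equation become
$$j_e=c_e\nabla_eh,\qquad \partial_th=-Lh,\qquad Lf=\frac{\operatorname{div}(c\nabla f)}{\pi}.\tag{2}$$
Every open edge has $j_e(0)>0$. The operator $L$ is self-adjoint for $\langle f,g\rangle=\sum_x\pi_xf_xg_x$, and $\langle f,Lf\rangle=\sum_ec_e(\nabla_ef)^2$. We write $\|\cdot\|$ for the corresponding norm and $\|\cdot\|_1$ for the unweighted sum of absolute values.

## Optimal transport metric – flow cost

The $L_1$-Wasserstein distance on $G$ has the primal and dual forms [1,3,4]
$$\mathcal W(p,p')=\min_{\operatorname{div}F=p-p'}\|F\|_1=\max_{|\nabla\phi|\le1}\sum_x\phi_x(p_x-p'_x).\tag{3}$$
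On a fully connected graph it equals the total variation distance. The *flow cost* obeys
$$\mathcal J(\tau)\equiv\int_0^\tau\sum_e|j_e(t)|\,dt\ \ge\ \mathcal W\big(p(0),p(\tau)\big).\tag{4}$$
As in the discrete examples of [13], we measure optimality by $\mathcal J$. A relaxation is *optimal* if Eq. (4) is an equality for every $\tau$.

By a *flow* we mean an edge function $F$ with $\operatorname{div}F=q^0$. It is *downhill* if $F\ge0$, and *minimal* if $\|F\|_1=\mathcal W(\pi^T,\pi)$. By Eq. (1), the support of any flow connects all states.

**Lemma 1.**

(a) *If Eq. (4) is an equality at $\tau=\infty$, then $j(t)\ge0$ for all $t$, and the open edges are the support of a downhill minimal flow.*

(b) *If the open edges are the support of a downhill minimal flow and $j(t)\ge0$ for all $t$, then the relaxation is optimal.*

*Proof.* (a) The flow $F=\int_0^\infty j\,dt$ satisfies $\mathcal W\le\|F\|_1\le\mathcal J(\infty)=\mathcal W$. So $F$ is minimal and no current changes sign. On the open edges the currents start positive.

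(b) Let $\phi$ attain the maximum in Eq. (3) for $(\pi^T,\pi)$. Complementary slackness gives $\nabla_e\phi=1$ on the open edges. Hence
$$\mathcal J(\tau)=\int_0^\tau\sum_ej_e\nabla_e\phi\,dt=\sum_x\phi_x[p_x(0)-p_x(\tau)]\le\mathcal W\big(p(0),p(\tau)\big).\qquad\square$$

Every downhill flow $F$ can be realized by a relaxation. For any $\gamma>0$, set
$$c_e=\gamma\,\frac{F_e}{\nabla_eh^0}.\tag{5}$$
Then $Lh^0=\gamma h^0$ and $j(t)=\gamma Fe^{-\gamma t}$. Conductances built from an optimal flow are familiar from numerical transport on graphs [14]. Here they are divided by the gradient of the thermal initial condition.

## Mpemba effect

Let $u_k$ be orthonormal eigenfunctions of $L$, with rates $0=\mu_1<\mu_2\le\dots\le\mu_N$. The eigenvalues of $R$ are $\lambda_k=-\mu_k$, and
$$h(t)=\sum_{k\ge2}a_ku_ke^{-\mu_kt},\qquad a_k=\langle u_k,h^0\rangle.\tag{6}$$
The *Strong Mpemba effect* occurs when $h^0$ has no component in the eigenspace of $\mu_2$ [6]. The sum $\sum_xu_2(x)e^{-E_x/T'}$ has finitely many zeros in $T'$. Such a system therefore overtakes all but finitely many of the preparations between $T_b$ and $T$.

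### Distance from equilibrium and excess cost

We measure the distance from equilibrium by the total variation $\mathcal T(t)=\frac12\|q(t)\|_1$. On a fully connected network, define the *excess cost*
$$X(\tau)=\mathcal J(\tau)+\mathcal T(\tau)-\mathcal T(0).\tag{7}$$
It is the cost paid so far, plus the least cost of finishing, minus the optimal total. Applying Eq. (4) to subintervals shows that $X$ is nonnegative and nondecreasing. By Lemma 1, the relaxation is optimal exactly when $X\equiv0$.

The excess cost splits into two nonnegative parts:
$$\begin{aligned}
X(\tau)&=Y(\tau)+w(\tau),\\
Y(\tau)&=\int_0^\tau\Big[\sum_e|j_e|-\sum_{e\text{ crossing}}j_e\Big]dt,\\
w(\tau)&=\sum_x\max\{0,-s_xq_x(\tau)\}.
\end{aligned}\tag{8}$$
To check this, note that $q(A)=\frac12\sum_xs_xq_x=\mathcal T-w$, and that the sum of the crossing currents is $-\partial_tq(A)$. Thus $Y$ measures wasted flow, and $w$ measures the probability that has overshot equilibrium.

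## Fully connected networks

**Theorem 1.** *Let $G$ be fully connected.*

(a) *The following are equivalent.*

1. *The relaxation is optimal.*
2. *The open edges form a bipartite graph, $\mu_{N-1}<\mu_N$, and $a_2=\dots=a_{N-1}=0$.*
3. *The conductances are given by Eq. (5) for a downhill flow that uses only crossing edges.*

*Such dynamics always exist. One example comes from $F_{x\to y}=q^0_x|q^0_y|/\mathcal T(0)$ for $x\in A$, $y\in B$.*

(b) *There is a constant $C$, depending only on the energies, $T$, and $T_b$, such that every dynamics obeys*
$$\mathcal T(\tau)\le C\big[e^{-\mu_N\tau}+X(\tau)\big]\quad\text{for all }\tau,\tag{9}$$
$$|a_k|\le C\,X(\infty)^{\,1-\mu_k/\mu_N}\quad\text{for }2\le k<N.\tag{10}$$

Equation (9) says that the system relaxes at the fastest rate in its spectrum until its distance from equilibrium is of the order of the excess cost. No spectral gap is assumed.

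*Proof of (a).* Suppose the open edges form a bipartite graph. Flipping signs on one side turns $L$ into an irreducible nonnegative matrix. By the Perron–Frobenius theorem, $\mu_N$ is simple, and $u_N$ is strictly positive on one side and strictly negative on the other.

Assume statement 1, so that $Y=w=0$ at all times. Since $j_e(0)>0$ on open edges, $Y=0$ forces every open edge to be crossing. The graph is thus bipartite, and we may take $s_xu_N(x)>0$. Since $w=0$,
$$\sum_x|u_N(x)|\,|q_x(t)|=\langle u_N,h(t)\rangle=a_Ne^{-\mu_Nt}.$$
Hence $q(t)=O(e^{-\mu_Nt})$, and all slower amplitudes vanish. This is statement 2.

Assume statement 2. Then $h^0\propto u_N$ changes sign across every open edge. The flow $F=c\nabla h^0/\mu_N$ gives statement 3.

Assume statement 3. Then $\|F\|_1=q^0(A)=\mathcal T(0)$, so $F$ is minimal. Lemma 1 gives statement 1.

*Proof of (b).* Let $\kappa=\min_x|h^0_x|/(2\|h^0\|)$. We claim that there is $\eta>0$, independent of the dynamics and of $\tau$, such that
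$$X(\tau)+e^{-\mu_N\tau}\le\eta\quad\Longrightarrow\quad s_xu_N(x)\ge\kappa\ \text{ for all }x,\tag{11}$$
for a suitable overall sign of $u_N$.

Suppose not, and take a sequence of counterexamples with $\eta\to0$. Rescale time so that $\mu_N=1$. Then $\tau\to\infty$. The conductances are bounded, because $\sum_yc_{xy}/\pi_x=L_{xx}\le\mu_N$. A subsequence therefore converges to some $c^*$ whose largest rate is $1$.

At fixed $t$, both $Y(t)$ and $w(t)$ are continuous in $c$. Along the sequence they are eventually at most $X(\tau)$, so they vanish identically for $c^*$. In particular, all open edges of $c^*$ are crossing.

Let $S$ be a connected component of $c^*$ that contains an edge. It meets both $A$ and $B$, and on it $h(t)$ tends to the constant $q^0(S)/\pi(S)$. Since $w\equiv0$, this constant is zero. Equation (1) gives $S=\Omega$.

So $c^*$ is connected and optimal. By (a), its top eigenvalue is simple, with eigenfunction $h^0/\|h^0\|$. The eigenfunctions $u_N$ of the sequence converge to it up to sign. This contradiction proves Eq. (11).

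Normalized eigenfunctions satisfy $|u_k(x)|\le U\equiv(\min_x\pi_x)^{-1/2}$. When the hypothesis of Eq. (11) holds,
$$\|h^0\|e^{-\mu_N\tau}\ge\sum_xu_N(x)q_x(\tau)\ge\kappa\,[2\mathcal T(\tau)-w(\tau)]-Uw(\tau).$$
Since $w\le X$, this gives Eq. (9). When the hypothesis fails, Eq. (9) holds with $C=1/\eta$, because $\mathcal T\le1$.

Finally, $|a_k|e^{-\mu_k\tau}=|\sum_xu_k(x)q_x(\tau)|\le2U\mathcal T(\tau)$. If $0<X(\infty)<1$, insert Eq. (9) at the time when $e^{-\mu_N\tau}=X(\infty)$. This gives Eq. (10) after enlarging $C$. The case $X(\infty)=0$ is part (a), and for $X(\infty)\ge1$ we use $|a_k|\le2U$. $\square$

Exact optimality requires closing some edges, but it can be approached with all edges open. Adding $\epsilon\pi_x\pi_y$ to every conductance of an optimal dynamics shifts all nonzero rates by $\epsilon$ and preserves the eigenfunctions. The slow amplitudes remain zero, and $X(\infty)=O(\epsilon)$.

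## General networks

On a sparse network, probability may have to pass through intermediate states. The difficulty is then to remove the slow mode without reversing any current at any time. Call the path that visits all states in order of energy the *ladder*.

**Theorem 2.** *Let $G$ be any connected network and $H$ a subgraph.*

(a) *There is an optimal relaxation whose open edges are exactly $H$ if and only if $H$ is the support of a downhill minimal flow.*

(b) *For such an $H$, the relaxation can be chosen both optimal and Strong Mpemba if and only if $H$ is not the ladder.*

The downhill minimal flows form a polytope, so the condition can be tested by linear programming.

*Proof.* Part (a) follows from Lemma 1 and Eq. (5).

For (b), we first record how currents evolve on a directed path $x_1\to\dots\to x_r$ that other edges enter only at $x_1$ and leave only at $x_r$. Let $j_0$ be the total inflow, $j_r$ the total outflow, and $j_i$ the current on $x_i\to x_{i+1}$. Equation (2) gives
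$$\partial_tj_i=c_i\left[\frac{j_{i-1}-j_i}{\pi_{x_i}}+\frac{j_{i+1}-j_i}{\pi_{x_{i+1}}}\right],\qquad1\le i<r.\tag{12}$$
The off-diagonal coefficients are nonnegative. So currents that start nonnegative stay nonnegative as long as $j_0,j_r\ge0$.

On the ladder, $j_0=j_r=0$. The Perron–Frobenius theorem applied to Eq. (12) shows that $\mu_2$ is simple and $u_2$ is strictly monotonic. Since $h^0$ is also strictly monotonic,
$$a_2=\tfrac12\sum_{x,y}\pi_x\pi_y[u_2(x)-u_2(y)](h^0_x-h^0_y)\ne0.$$

Now suppose $H$ is not the ladder. By Lemma 1, it suffices to find positive conductances on $H$ for which the slowest eigenspace is absent and $j(t)\ge0$. We use only Eq. (1), the distinctness of the values of $h^0$, and the existence of a downhill flow with support $H$.

*Step 1: at least two crossing edges.* Suppose a downhill flow uses a single crossing edge $b\to b'$. Every state of $A$ has positive outflow, so following the flow from it leads to $b$. Thus $b$ has the smallest $h^0$ in $A$. Likewise, $b'$ has the largest $h^0$ in $B$. In particular, the edge is the same for all such flows.

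The downhill flows on $H$ form a polytope, which is bounded because the orientation is acyclic. Its vertices are supported on forests, and these are spanning trees by Eq. (1). If $H$ has at least two crossing edges, the preceding paragraph shows that some vertex uses $m\ge2$ of them.

Use this vertex in Eq. (5) with $\gamma=1$. From $Lh^0=h^0$ we get, for any function $g$,
$$\langle h^0g,(L-1)h^0g\rangle=\sum_{e=(x\to y)}c_e\,h^0_xh^0_y\,(\nabla_eg)^2.\tag{13}$$
On a tree the $\nabla_eg$ are independent coordinates. The form therefore has $m$ negative directions and one null direction. So the eigenvalue $1$ is simple and has index $k=m+1\ge3$. This count is Fiedler's theorem on acyclic matrices [15].

Now mix in a small fraction of a downhill flow with support $H$, and use Eq. (5) again. All edges of $H$ are open, and $h^0$ is still an eigenfunction with eigenvalue $1$. By continuity, this eigenvalue is still simple with index $k$. The currents are positive, which settles this case.

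*Step 2: a single crossing edge.* The edge $b\to b'$ is now a bridge between consecutive levels. It is the only edge leaving $b$ and the only edge entering $b'$. Merge its ends into one state with weight $\pi_b+\pi_{b'}$ and with the weighted mean of their values of $h^0$. This preserves the orientation and the three properties listed before Step 1.

If the new network again has a single crossing edge, that edge touches the merged state, and we merge again. The merged states always form a path $P=(x_1\to\dots\to x_r)$ of consecutive levels, entered only at $x_1$ and left only at $x_r$. Since $H$ is not the ladder, $P$ never exhausts $\Omega$. The process therefore stops at a network $\bar H$ with at least two crossing edges.

Let $\Pi$ be the orthogonal projection onto functions constant on $P$, and let $\bar h=\Pi h^0$. Step 1 gives positive conductances $\bar c$ on $\bar H$ for which $\bar h$ is an eigenfunction, with simple eigenvalue $\bar\mu_k=1$ and $k\ge3$.

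*Step 3: undoing the merger.* Give the edges of $P$ conductance $1/\epsilon$, and the other edges conductances $c$ near $\bar c$. Then $L=L_{\rm out}(c)+L_P/\epsilon$. Block inversion gives
$$(1+L)^{-1}\to(1+\bar L(c))^{-1}\Pi\qquad(\epsilon\to0),$$
uniformly in $c$, where $\bar L=\Pi L_{\rm out}\Pi$ is the generator on $\bar H$. So $r-1$ rates diverge as $1/\epsilon$. The other rates converge to those of $\bar L(c)$, as do the projections onto separated groups of them.

Let $Q_\epsilon(c)$ project onto modes $2,\dots,k-1$, with limit $Q_0(c)$. Define
$$\Psi_\epsilon(c)=Q_0(\bar c)\,Q_\epsilon(c)\,h^0.$$
The two projections are close, so $\Psi_\epsilon(c)=0$ implies $Q_\epsilon(c)h^0=0$. We have $\Psi_0(\bar c)=0$, and first-order perturbation theory gives
$$\langle\bar u_i,d\Psi_0\rangle=\frac{\sum_e dc_e\,\nabla_e\bar u_i\,\nabla_e\bar h}{\bar\mu_i-1},\qquad2\le i<k.\tag{14}$$
Every $\nabla_e\bar h$ is nonzero and the $\nabla\bar u_i$ are linearly independent, so $d\Psi_0$ is onto. On a suitable $(k-2)$-dimensional plane through $\bar c$, the map $\Psi_0$ is a local diffeomorphism. By stability of the Brouwer degree, $\Psi_\epsilon$ has zeros $c(\epsilon)\to\bar c$. For these conductances, $a_2=\dots=a_{k-1}=0$ exactly.

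It remains to check the currents. We claim that, uniformly in $t\ge0$,
$$e^{\mu_kt}h(t)=e^{-tL_P/\epsilon}h^0+o(1).\tag{15}$$
For $t\le\sqrt\epsilon$, this follows from Duhamel's bound $\|e^{-tL}-e^{-tL_P/\epsilon}\|\le t\|L_{\rm out}\|$. For $t\ge\sqrt\epsilon$, both sides equal $\bar h+o(1)$. Indeed, the divergent modes have decayed, mode $k$ contributes $\bar h+o(1)$, and the remaining modes have $o(1)$ amplitudes and rates above $\mu_k$.

The evolution $e^{-tL_P/\epsilon}$ fixes the values outside $P$ and keeps those on $P$ within their initial range. The levels of $P$ are consecutive. Equation (15) therefore gives $j_e(t)>0$ for all $t$ on every edge outside $P$, once $\epsilon$ is small. Equation (12) then gives $j(t)\ge0$ on $P$. $\square$

## Varying the dynamics with one parameter

In [13], a single parameter is varied and the cost is minimized within that family. We now treat this problem on any network in the limit of a large gap.

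Consider a sequence, labeled by $n$, of systems with a control parameter $\delta$ in a compact interval $I$. Their initial and equilibrium distributions do not depend on $\delta$, and converge to $p^*$ and $\pi^*$. The observation time $\tau=\tau_n$ tends to infinity or equals infinity. We assume the following.

- The rate matrices converge in $C^1(I)$ to a rate matrix $K(\delta)$.
- The transition graph of $K$ does not depend on $\delta$. It has exactly two closed classes, the *wells* $\Omega_1$ and $\Omega_2$.
- On each edge used by $K$, the initial current from $p^*$ is nonzero for all $\delta$.

Then $\mu_2\to0$, while the other nonzero rates stay of order one. In particular, $g_n=\min_I\mu_3/\mu_2\to\infty$.

The fast stage of the relaxation is governed by $K$. Let $\Phi(\delta)$ be its total flow cost. Let $\alpha(\delta)$ be the probability it leaves in $\Omega_2$, minus $\pi^*(\Omega_2)$. We assume that $\alpha'\ne0$ on $I$ and that $\alpha(\delta_0)=0$ at an interior point. The ratio
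$$\chi(\delta)=\Phi'(\delta)/\alpha'(\delta)\tag{16}$$
is the cost of redirecting a unit of probability between the wells during the fast stage.

The cost up to time $\tau$ of leaving that unit to the slow mode is
$$\ell_n(\delta)=(1-e^{-\mu_2\tau})\,\frac{\|c\nabla u_2\|_1}{\mu_2\left|\sum_{x\in\Omega_2}\pi_xu_2(x)\right|}.\tag{17}$$
We assume that $\ell_n$ converges uniformly to a function $\ell$, which is then continuous. The proof below shows that $1\le\ell\le N-1$ when $\tau=\infty$.

**Theorem 3.** *For large $n$ there is exactly one Strong Mpemba point $\delta_{\rm SM}\in I$, and it tends to $\delta_0$. Let $\delta_{\rm OT}$ be any minimizer of $\mathcal J(\tau)$ on $I$.*

(a) *If $\max_I|\chi|<\min_I\ell$, there are constants $C,C'>0$ such that*
$$|\delta_{\rm OT}-\delta_{\rm SM}|\le Ce^{-C'g_n}.\tag{18}$$

(b) *If $|\chi(\delta_0)|>\ell(\delta_0)$, then $\liminf_n|\delta_{\rm OT}-\delta_{\rm SM}|>0$.*

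On a short enough interval around $\delta_0$, the threshold is therefore exactly $|\chi(\delta_0)|=\ell(\delta_0)$.

*Proof.* Split $j=j^s+j^f$ into the contribution of mode 2 and the rest. Let $\alpha_n=a_2\sum_{\Omega_2}\pi_xu_2(x)$.

*The slow part.* The spectral projection of $R$ onto the eigenvalues $\{0,-\mu_2\}$ is a resolvent integral over a fixed contour [16]. It converges in $C^1(I)$ to $\lim_{t\to\infty}e^{tK}$. Hence $\alpha_n\to\alpha$ in $C^1(I)$.

The vector $\pi u_2$ lies in the range of this projection and sums to zero. After normalization, it approaches a multiple of the difference of the two stationary distributions of $K$. Thus
$$\tfrac12\|\pi u_2\|_1=(1+o(1))\Big|\sum_{\Omega_2}\pi_xu_2(x)\Big|.$$
So $a_2=0$ exactly when $\alpha_n=0$, which proves the first assertion.

The edge function $c\nabla u_2/\mu_2$ has divergence $\pi u_2$ and no directed cycles. It decomposes into paths of length between $1$ and $N-1$, with total weight $\frac12\|\pi u_2\|_1$. This gives the stated bounds on $\ell$. For large $n$ it also gives
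$$\|j^s(t)\|_1\le N\mu_2|\alpha_n|,\qquad\int_0^\tau\|j^s\|_1\,dt=\ell_n|\alpha_n|.\tag{19}$$

*The fast part.* A contour around the remaining eigenvalues gives constants $M,b>0$ with
$$\|j^f(t)\|_1+\|\partial_\delta j^f(t)\|_1\le Me^{-bt}.\tag{20}$$
It also shows that $j^f$ and $\partial_\delta j^f$ converge. Since $j^s\to0$, their limits are the current of the $K$-relaxation and its derivative.

On edges not used by $K$, both limits vanish. On the other edges, the limiting current is analytic in $t$ and not identically zero, so its zeros are isolated. The function $\Phi_n=\int_0^\tau\|j^f\|_1dt$ is Lipschitz in $\delta$, with derivative
$$\sum_e\int_0^\tau\operatorname{sgn}(j_e^f)\,\partial_\delta j^f_e\,dt$$
almost everywhere. By dominated convergence, $\Phi$ is $C^1$ and this expression tends to $\Phi'(\delta)$ along any sequence $\delta_n\to\delta$. The convergence is therefore uniform, and
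$$|\Phi_n(\delta)-\Phi_n(\delta_{\rm SM})|\le\big(\max_I|\chi|+o(1)\big)\,|\alpha_n(\delta)|.\tag{21}$$

*The total cost.* For real numbers, $|x+y|\ge|x|+|y|-2\min(|x|,|y|)$. Apply this to $j_e^s+j_e^f$. Bound the minimum by the slow current before an arbitrary time $t_1$, and by the fast current afterward. Equations (19) and (20) give
$$0\le\Phi_n+\ell_n|\alpha_n|-\mathcal J(\tau)\le2N\mu_2t_1|\alpha_n|+\frac{2M}{b}e^{-bt_1}.\tag{22}$$

For (a), put $d=\min_I\ell-\max_I|\chi|$ and $t_1=d/(8N\mu_2)$. The cost at $\delta_{\rm SM}$ equals $\Phi_n(\delta_{\rm SM})$, and the cost at $\delta_{\rm OT}$ is no larger. For large $n$, Eqs. (21) and (22) then give
$$\frac d2\,|\alpha_n(\delta_{\rm OT})|\le\frac{2M}{b}\exp\Big(-\frac{bd}{8N\mu_2}\Big).$$
Since $|\alpha_n'|$ is bounded below and $\mu_3$ is bounded above, Eq. (18) follows.

For (b), take $t_1=\mu_2^{-1/2}$. Then $\mathcal J(\tau)\to\Phi+\ell|\alpha|$ uniformly. Near $\delta_0$ the limit is
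$$\Phi(\delta_0)+\chi(\delta_0)\,\alpha+\ell(\delta_0)\,|\alpha|+o(|\alpha|).$$
This lies below $\Phi(\delta_0)$ on one side of $\delta_0$. So $\delta_0$ does not minimize the limit, and the minimizers cannot accumulate there. $\square$

### Changing a single barrier

The criterion is explicit when each well is a single state and $K$ has no directed cycles. This describes a deep quench, in which the fast jumps only lower the energy. Then $\Phi$ is the mean number of jumps.

Let $\delta$ be the rate of one jump $x\to y$, and let $\Gamma$ be the total rate of the other exits from $x$. For a start at $z$, let $\theta_z$ be the probability of ending in $\Omega_2$ and $\nu_z$ the mean number of jumps. Let $\bar\theta$ and $\bar\nu$ be their rate-weighted averages over the other successors of $x$.

Because there are no cycles, $\theta_y,\nu_y,\bar\theta,\bar\nu$ do not depend on $\delta$. Neither does the probability $V$ of visiting $x$. So $\Phi$ and $\alpha$ are affine in $\delta/(\delta+\Gamma)$, with slopes $V(\nu_y-\bar\nu)$ and $V(\theta_y-\bar\theta)$. Therefore
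$$\chi=\frac{\nu_y-\bar\nu}{\theta_y-\bar\theta}.\tag{23}$$
That $\chi$ is constant is a transient analog of the mutual linearity of stationary currents [17].

## Examples

### Particle hopping on a potential landscape

Let $G$ be the chain $1,2,\dots,N$, with an energy profile that has $m$ interior extrema. There is only one flow. By Theorem 2, an optimal relaxation exists exactly when
$$(h^0_i-h^0_{i+1})\sum_{x\le i}q^0_x>0\qquad\text{for }1\le i<N.\tag{24}$$

*Every optimal relaxation on this chain has $a_2=\dots=a_{m+1}=0$.*

To prove this, we use the oscillation theorem for Jacobi matrices [18]. It states that the spectrum is simple, that $u_k$ has $k-1$ sign changes, and that $u_k$ cannot vanish at two adjacent sites.

Let $u=a_ku_k$ be the slowest term present. Since $j(t)\ge0$ at late times, $\nabla u\ge0$ on every edge. At a local maximum of $h^0$ all edges point outward, so $\mu_k\pi_xu_x=\sum_{e\ni x}c_e\nabla_eu\ge0$. Equality would make $u$ vanish at two adjacent sites, so $u_x>0$. Similarly, $u<0$ at the local minima. Counting the endpoints, $u$ has at least $m+1$ sign changes. Hence $k\ge m+2$.

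### Three-level system

For $N=3$, let $\rho=\mu_2/\mu_3<1$ and write
$$j_e(t)=F^s_e\mu_2e^{-\mu_2t}+F^f_e\mu_3e^{-\mu_3t},\qquad F=F^s+F^f.$$
A current reverses exactly when $F_e^s<0$. It does so once, when $e^{(\mu_3-\mu_2)t}=F^f_e/(\rho|F^s_e|)$. Integrating on both sides of this time gives
$$\mathcal J(\infty)=\sum_eF_e+2(1-\rho)\sum_{e:\,F^s_e<0}|F^s_e|\left(\frac{\rho|F^s_e|}{F^f_e}\right)^{\rho/(1-\rho)}.\tag{25}$$
This formula has three consequences.

*The exponent in Eq. (10) is sharp for $N=3$.* An optimal dynamics on the triangle has two open edges, both pointing into or both out of the middle state. Change one conductance slightly. The flow $F$ is unchanged, while $a_2$ becomes nonzero at first order, as in Eq. (14). The slow mode is monotonic along the chain, so it opposes exactly one edge. Equation (25) then shows that $X(\infty)$ is bounded above and below by constant multiples of $|a_2|^{1/(1-\rho)}$.

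*With all three edges open, the coincidence is never exact at $\tau=\infty$.* Vary one conductance through a Strong Mpemba point. There $F^s=0$ and $F^f>0$, so the second term of Eq. (25) has zero derivative.

The flow $F=c\nabla L^{-1}h^0$ obeys Kirchhoff's loop law $\sum_e\pm F_e/c_e=0$. Since every $F_e>0$, its derivative with respect to one conductance cannot vanish. That derivative has zero divergence, so it is a circulation, running with two edges and against the third. Hence $\sum_eF_e$, and with it $\mathcal J(\infty)$, has a nonzero derivative at the Strong Mpemba point.

*The offset is nevertheless exponentially small.* Take the model of [13], with $T_b=1$, $E_1=0<E_2<E_3$, $R_{21}=e^{-E_2/2}$, and $R_{13}=e^{E_3/2}$. We use $\delta=R_{23}/R_{13}$, a monotonic function of their load factor. Let $E_3\to\infty$ with $E_2$ and $E_3/T$ fixed, and measure time in units of $1/R_{13}$.

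The wells are states 1 and 2. We have $\Phi=p_3^*$, so $\chi=0$, and
$$\alpha=p^*_2+p_3^*\,\frac{\delta}{1+\delta}-\pi^*_2.$$
This has a zero whenever $p_2^*<\pi_2^*$. In that case, for $\tau=\infty$,
$$|\delta_{\rm OT}-\delta_{\rm SM}|=2^{-(1+o(1))\lambda_3/\lambda_2}.\tag{26}$$

To derive this, note that $c_{13},c_{23}\ll c_{12}$, and that $c_{12}$ is of order $\mu_2$. The slow flow therefore uses the edge $2\to1$. Explicitly, $F^s_{2\to1}=(1+o(1))\alpha_n$, the other two components are $o(\alpha_n)$, and $\ell=1$.

Since $K$ does not use this edge, the proof of Theorem 3 gives $\partial_\delta F^f_{2\to1}\to0$. So $\sum_eF_e=q^0_3+F_{2\to1}$ differs from its value at $\delta_{\rm SM}$ by $(1+o(1))\alpha_n$. For $\alpha_n>0$, the cost therefore exceeds its value $\mathcal J_{\rm SM}$ at $\delta_{\rm SM}$.

For $\alpha_n<0$, the quantity $F^f_{2\to1}/\rho=j_{2\to1}(0)/\mu_2+|F^s_{2\to1}|$ is bounded away from zero and infinity. Equation (25) gives, uniformly,
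$$\mathcal J-\mathcal J_{\rm SM}=|\alpha_n|\left[2|\alpha_n|^{\rho/(1-\rho)}-1+o(1)\right].$$
At the minimizer the bracket is nonpositive, so $|\alpha_n|^\rho\le\frac12+o(1)$. Comparison with the point where $|\alpha_n|^\rho=\frac12-\epsilon$ gives $|\alpha_n|^\rho\ge\frac12-\epsilon-o(1)$ at the minimizer, for every small $\epsilon>0$. Here we use that both points tend to $\delta_0$, so their values of $\rho$ agree up to a factor $1+o(1)$ by the min–max principle. This proves Eq. (26).

### Four-level system

Take a fully connected system with $T_b=1$, energies $\{0,E_2,\Delta,2\Delta\}$, $T=\Delta$, and $\tau=\infty$. Let the five downhill rates out of states 3 and 4 be independent of $\Delta$, and let $R_{12}=e^{-\Delta/2}$. As $\Delta\to\infty$, the wells are states 1 and 2. The conductance $c_{12}$ dominates all others, so $\ell=1$.

Choose $R_{13}=R_{23}$ and $R_{24}<R_{14}$. Less than half of the probability then ends in state 2, so a suitable $E_2>0$ gives $\alpha=0$. We vary the dynamics around this point in two ways.

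- *Varying the rate $3\to2$.* Both exits from state 3 lead to wells, so Eq. (23) gives $\chi=0$. The cheapest dynamics is exponentially close to the Strong Mpemba point.
- *Varying the rate $4\to3$.* Now $\nu_3=1$ and $\bar\nu=0$, so $\chi=1/(\frac12-\bar\theta)>2$. The two points stay a finite distance apart.

A large gap and a long observation time are thus not enough for the coincidence. In the same system, it holds for one barrier and fails for another.

## Discussion

The coincidence reported in [13] has two sources. First, optimal transport forbids currents from reversing, so the last surviving mode must be compatible with the initial direction of every current. On a fully connected network only the fastest mode qualifies. On a chain, each interior extremum of the landscape excludes one more slow mode.

Second, when the gap is large, the fast and slow currents flow at different times and their costs add. The slow cost is proportional to $|a_2|$, which creates a nearly sharp corner at the Strong Mpemba point. The corner captures the minimum unless the fast cost is too steep. In the three-level model, the rounding of the corner displaces the minimum by the exponentially small amount in Eq. (26).

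The results have limits. Theorems 1 and 2 assume distinct energies and exclude finitely many initial temperatures. The constant in Theorem 1 comes from a compactness argument, and we have not determined its dependence on $N$. Theorem 3 treats a single slow mode and leaves the borderline $|\chi|=\ell$ open. Extensions to degenerate many-body spectra and to several wells remain to be worked out.
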